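\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal{N}}
\newcommand{\MK}{M_{\rm KK}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\cE}{\mathcal{E}}

\title{Anomaly-induced electromagnetic instability\\ in holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the constant electromagnetic field at which the confining vacuum of holographic QCD loses linear stability. The accepted critical field is the one at which the Dirac-Born-Infeld action becomes complex. Without a magnetic field it equals the string tension $\sigma$. We show that the chiral anomaly destabilizes the vacuum earlier, and derive a sharp criterion for a general flavor brane with a Chern-Simons term. In the one-flavor Sakai-Sugimoto model at large $N_c$ the criterion reduces to one complete elliptic integral, and the critical field at $B=0$ is $0.4702\,\sigma$. For $\vec E\cdot\vec B\neq0$ we construct a stationary state in which the gluonic topological charge density cancels the electromagnetic anomaly. It exists for $|\vec E\cdot\vec B|\le0.2216\,\sigma^2$. The critical field lies below the accepted one for every magnetic field, and a strong parallel magnetic field drives it to zero. We also obtain the growth rate near threshold and extend the analysis to the deformed Sakai-Sugimoto model.
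\end{abstract}

\section{Introduction}

A strong electric field makes the vacuum of a quantum field theory decay. In QED the decay proceeds by pair creation, and its rate is read from the imaginary part of the Euler-Heisenberg Lagrangian \cite{HE,Schwinger}. In a confining theory the elementary charges are bound together, so one expects a threshold below which the vacuum survives. This threshold is a basic property of hadronic matter in strong fields, such as those of heavy ion collisions. Finding it is a strong coupling problem.

The AdS/CFT correspondence has been applied to this problem in two ways. One studies the string between a created pair \cite{SZ,SY}. The other asks when the Dirac-Born-Infeld (DBI) action of the flavor brane becomes complex \cite{KSZ,HO}. Hashimoto, Oka and Sonoda \cite{HOS} applied the second method to the Sakai-Sugimoto model \cite{SS} and to its deformed version \cite{ASY} in general constant fields. They found a nonzero decay rate above
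\begin{equation}
E_{\rm DBI}=\sigma\sqrt{\frac{\sigma^2+\vec B^2}{\sigma^2+B_\parallel^2}}\,,
\qquad \sigma=\frac{2\lambda\MK^2}{27\pi}\,.
\label{old}
\end{equation}
Here $\sigma$ is the string tension, $\lambda$ the 't~Hooft coupling, $\MK$ the Kaluza-Klein scale, and $B_\parallel$ the component of $\vec B$ along $\vec E$. The insulator-conductor transition proposed in \cite{BLL} also requires $E\ge\sigma$. The analysis of \cite{HOS} was extended to a $\theta$-dependent background in \cite{CLL}, and the same two criteria are used in recent work \cite{SC,Shahkarami}. In a supersymmetric model, a sudden quench is known to cause breakdown below the DBI limit \cite{HKMO}. For a constant field in the Sakai-Sugimoto model, we know of no threshold lower than (\ref{old}) in the literature.

The derivations in \cite{HOS,CLL} omit the Chern-Simons term of the D8-brane, which represents the chiral anomaly. At $E\sim\sigma$ this term is of the same order in $N_c$ and $\lambda$ as the DBI term. Both papers note that it spoils the constant field solution when $\vec E\cdot\vec B\ne0$. It also matters when $\vec E\cdot\vec B=0$: it then leaves the solution unchanged, but it changes the fluctuations.

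In this paper we keep the anomaly and solve the linear stability problem. Our results are the following.
\begin{itemize}
\item For a general flavor brane with a Chern-Simons term, the stability of the gauge field is decided by one radial integral $\Phi$. All fluctuations are bounded if $\Phi<\pi$, and there is an exponentially growing mode if $\Phi>\pi$.
\item In the Sakai-Sugimoto model with $B_\parallel=0$, the critical field is
\begin{equation}
E_*=\sqrt{\varepsilon_*^2\sigma^2+\vec B^2}\,,\qquad
\varepsilon_*\KK(\varepsilon_*)=\frac\pi4\,,\qquad \varepsilon_*\simeq0.4702\,,
\label{main}
\end{equation}
where $\KK(k)=\int_0^1dt\,[(1-t^2)(1-k^2t^2)]^{-1/2}$.
\item For $B_\parallel\ne0$ we find a stationary solution and obtain its stability condition (\ref{closedcrit}) in closed form. We find $E_*<E_{\rm DBI}$ for all $\vec B$. For parallel fields $E_*$ decreases with $B$ and eventually falls as $1/B$, whereas (\ref{old}) stays at $\sigma$.
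\item In the deformed model with $B=0$, an embedding becomes unstable at a field between $0.470$ and $0.634$ times its DBI limit.
\end{itemize}
As in \cite{HOS}, we take one massless flavor in the probe limit at strong coupling, and the electromagnetic field is external. As in \cite{SS}, we consider the bosonic modes which are singlets on the internal sphere.

The mechanism is the one found by Nakamura, Ooguri and Park for five-dimensional Maxwell-Chern-Simons theory in an electric field \cite{NOP}. In holographic QCD it has been studied at finite density, where the bulk electric field is radial \cite{DH,OP,BPZ}. Here the density is zero and the field points along the boundary. A four-dimensional relative is the instability of a pseudoscalar which mixes with a dynamical photon \cite{AGS,OO,YY}. In our case the vector mesons take the place of the photon. Our stationary state is similar in spirit to the neutral pion condensate of Cao and Huang \cite{CH}, in which a quark mass term balances the anomaly.

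Section 2 derives the general criterion and the growth rate. Section 3 applies it to the Sakai-Sugimoto model, and section 4 to the deformed model. Section 5 contains a summary and the open problems.

\section{Universal criterion for the instability}

In this section we consider a general flavor brane which comes down from the boundary, turns around in the infrared and returns. We show that its gauge field becomes unstable while the DBI action is still real.

\subsection{Fluctuations of the flavor brane}

After reduction on the internal cycle, we write the action in dimensionless variables as
\begin{gather}
S=\N\left[-\int d^4x\,d\xi\,\rho\sqrt{-\det(g+F)}+\frac13\int A\wedge F\wedge F-2\tau\int d^4x\,d\xi\,A_\xi\right],
\label{action}\\
g_{MN}dx^Mdx^N=v(\xi)\,\eta_{\mu\nu}dx^\mu dx^\nu+\rho(\xi)^2d\xi^2 .
\end{gather}
The function $\rho$ collects the dilaton and the internal volume. The coordinate $\xi$ is defined so that $\rho\,d\xi$ is the proper length along the brane. Any nonzero Chern-Simons coefficient can be set to $1/3$ by rescaling $\rho$ and $\N$. The constant $\tau$ comes from a Ramond-Ramond flux and is computed in section 3. The warp factor $v$ is smooth and has a minimum $v_0>0$.

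We work in a Lorentz frame in which the external fields are parallel,\footnote{This excludes only null fields, $E=B$ with $\vec E\cdot\vec B=0$, which we do not discuss.}
\begin{equation}
\bar F=e\,dx^0\wedge dx^1+b\,dx^2\wedge dx^3,\qquad 0\le e<v_0,\quad b\ge0 .
\end{equation}
The DBI limit of \cite{HOS} is $e=v_0$. The constant field solves the $A_\mu$ equations identically, while the $A_\xi$ equation requires
\begin{equation}
eb=\tau .
\label{tadpole}
\end{equation}
We assume (\ref{tadpole}) and put $F=\bar F+f$ with $f=da$. The external field is fixed, so $a_\mu=0$ at both ends of the brane. The Wilson line $\int a_\xi d\xi$ is the Nambu-Goldstone boson.

Define $X=v^2-e^2$ and $Y=v^2+b^2$. The symmetric part $G^{MN}$ of $(g+\bar F)^{-1}$ is diagonal, with
\begin{equation}
-G^{00}=G^{11}=\frac vX,\qquad G^{22}=G^{33}=\frac vY,\qquad G^{\xi\xi}=\frac1{\rho^2}.
\end{equation}
The antisymmetric part has only the components $\vartheta^{01}$ and $\vartheta^{23}$. The quadratic part of the DBI density is
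\begin{equation}
-\rho^2\sqrt{XY}\left[\tfrac14G^{MN}G^{PQ}f_{MP}f_{NQ}
+\vartheta^{01}\vartheta^{23}(f_{01}f_{23}-f_{02}f_{13}+f_{03}f_{12})\right].
\end{equation}
The second term is a total derivative in $x^\mu$, and we drop it. We introduce
\begin{equation}
n=\sqrt{\frac YX}\,,\qquad w=\frac{\rho^2v^3}{Y}\,,\qquad ds=\frac nv\,d\xi\,,\qquad 0<s<\ell ,
\end{equation}
where $\ell$ is the total length of the brane in the coordinate $s$. The linearized equations then follow from
\begin{align}
S_2={}&\frac\N2\int d^4x\,ds\Big[wn^2f_{01}^2+w(f_{0i}^2-f_{1i}^2)-\frac w{n^2}f_{23}^2+n^2(f_{0s}^2-f_{1s}^2)-f_{is}^2\Big]\notag\\
&+\N\int d^4x\,ds\Big[e\,(a_2f_{3s}+a_3f_{s2}+a_sf_{23})+b\,(a_0f_{1s}+a_1f_{s0}+a_sf_{01})\Big],
\label{S2}
\end{align}
where $i=2,3$ is summed. The second line is $\N\int\bar F\wedge a\wedge da$.

The function $n\ge1$ is bounded. We assume that $\ell$ is finite and that, for positive constants $w_{\min}$ and $c_0$,
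\begin{equation}
w_{\min}\le w\le \frac{c_0}{s^2(\ell-s)^2}\,.
\label{assume}
\end{equation}
These conditions hold in the models of sections 3 and 4. Our criterion is
\begin{equation}
\Phi\equiv2e\ell=2e\int\frac{d\xi}{v}\sqrt{\frac{v^2+b^2}{v^2-e^2}}\,,\qquad
\begin{cases}\Phi<\pi:&\text{stable},\\ \Phi>\pi:&\text{unstable}.\end{cases}
\label{criterion}
\end{equation}
The two statements are proved in the next two subsections.

On a fixed geometry $\Phi$ increases with $e$. It diverges as $e\to v_0$, because $v-v_0$ vanishes at least quadratically at its minimum. Hence $\Phi=\pi$ is reached strictly before the DBI limit, whatever the form of $v$ and $\rho$.

\subsection{Stability for $\Phi<\pi$}

In the gauge $a_0=0$, the term proportional to $b$ in (\ref{S2}) is linear in time derivatives and drops out of the energy. The conserved energy is $H=H_0-\N eI$, where
\begin{align}
H_0&=\frac\N2\int d^3x\,ds\Big[wn^2f_{01}^2+w(f_{0i}^2+f_{1i}^2)+\frac w{n^2}f_{23}^2+n^2(f_{0s}^2+f_{1s}^2)+f_{is}^2\Big],\\
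I&=\int d^3x\,ds\,(a_2f_{3s}+a_3f_{s2}+a_sf_{23}).
\end{align}
The quantity $H_0$ is a positive norm of all components of $f$. The quantity $I$ is the magnetic helicity on the slices of constant $x^1$. We bound it by an energy-helicity inequality of the kind used in magnetohydrodynamics \cite{AK}.

Fourier transform in $(x^2,x^3)$. For each momentum, choose the axes so that it points along $x^2$. After an integration by parts in $s$, this mode contributes $2\,{\rm Re}\int ds\,a_3^*f_{s2}$ to $I$, and it has $f_{s3}=\partial_sa_3$. Since $a_3$ vanishes at both ends, $\|a_3\|\le(\ell/\pi)\|\partial_sa_3\|$ in the norm of $L^2(0,\ell)$. Therefore
\begin{equation}
\left|2\,{\rm Re}\int ds\,a_3^*f_{s2}\right|\le\frac{2\ell}\pi\|f_{s3}\|\,\|f_{s2}\|
\le\frac\ell\pi\left(\|f_{s2}\|^2+\|f_{s3}\|^2\right).
\end{equation}
The right hand side does not depend on the choice of axes. Integrating over the momentum and over $x^1$ gives $\N e|I|\le(\Phi/\pi)H_0$. For $\Phi<\pi$, conservation of $H$ then implies
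\begin{equation}
H_0(t)\le\frac{\pi+\Phi}{\pi-\Phi}\,H_0(0)
\end{equation}
at all times. This covers all polarizations, momenta and radial excitations.

\subsection{Growing modes for $\Phi>\pi$}

A direction of negative energy would not by itself prove an instability, since the term proportional to $b$ acts as a Lorentz force and could stabilize it. We therefore construct a growing solution. For $p>0$ take $a_2=0$ and
\begin{equation}
(a_0,a_1,a_s)=(\chi,\eta,\varphi)\cos px^2,\qquad a_3=\psi\sin px^2,
\label{ansatz}
\end{equation}
where the four amplitudes depend on $t$ and $s$. For such fields the second line of (\ref{S2}) reduces to $2e\,a_3f_{s2}+2b\,a_1f_{s0}$. Let a dot denote $\partial_t$ and a prime $\partial_s$, and define $D=n^2(\dot\varphi-\chi')-2b\eta$. The equations of motion are
\begin{align}
D'+wp^2\chi&=0,\label{e1}\\
wn^2\ddot\eta+wp^2\eta-(n^2\eta')'&=-2b(\dot\varphi-\chi'),\label{e2}\\
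\dot D+p^2\varphi&=2ep\,\psi,\label{e3}\\
w\ddot\psi+\frac{wp^2}{n^2}\psi-\psi''&=2ep\,\varphi.\label{e4}
\end{align}
The $a_2$ equation follows from these by gauge invariance.

We look for solutions proportional to $\exp(\gamma t)$. We take $\varphi\in L^2$ and $\chi,\eta,\psi\in H_0^1$, the space of functions which vanish at the ends and have a square integrable derivative. By (\ref{assume}) and Hardy's inequality, $\int w\psi^2ds\le{\rm const}\,\|\psi'\|^2$ on this space. Such solutions thus have finite energy per unit volume.

We eliminate $\eta$, $\chi$ and $\varphi$ in turn. Put $\chi=\gamma\hat\chi$, and define the positive operators
\begin{equation}
T=-\partial_s\,n^2\partial_s+w(n^2\gamma^2+p^2),\qquad C=n^2+4b^2T^{-1},
\end{equation}
where $T$ has Dirichlet boundary conditions. Equation (\ref{e2}) gives $\eta=-2b\gamma T^{-1}(\varphi-\hat\chi')$, so that $D=\gamma C(\varphi-\hat\chi')$. Equation (\ref{e1}) is then the condition for the minimum in
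\begin{equation}
\langle\varphi,M\varphi\rangle\equiv\min_{\hat\chi\in H_0^1}
\Big[\langle\varphi-\hat\chi',C(\varphi-\hat\chi')\rangle+p^2\langle\hat\chi,w\hat\chi\rangle\Big].
\end{equation}
Since $C$ is bounded and $C\ge1$, the minimizer exists and is unique. This defines a bounded self-adjoint operator $M\ge0$, and $D=\gamma M\varphi$. Equation (\ref{e3}) gives $\varphi=2ep\,(p^2+\gamma^2M)^{-1}\psi$. Finally (\ref{e4}) becomes
\begin{equation}
\mathcal O\psi=0,\qquad
\mathcal O=-\partial_s^2+w\Big(\gamma^2+\frac{p^2}{n^2}\Big)-4e^2\Big(1+\frac{\gamma^2}{p^2}M\Big)^{-1}.
\label{O}
\end{equation}

For real $\gamma$ the operator $\mathcal O$ is self-adjoint with form domain $H_0^1$, so its spectrum is discrete. By the Hardy bound, $T^{-1}$, $M$ and the quadratic form of $\mathcal O$ depend analytically on $p^2\ge0$ and $\gamma^2/p^2\ge0$. In particular the lowest eigenvalue $\Lambda(\gamma)$ is continuous. At $\gamma=0$, the trial function $\psi_0=\sqrt{2/\ell}\,\sin(\pi s/\ell)$ gives
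\begin{equation}
\Lambda(0)\le\bar wp^2-\Delta,\qquad
\Delta\equiv\frac{\Phi^2-\pi^2}{\ell^2},\qquad
\bar w\equiv\int_0^\ell ds\,\frac w{n^2}\psi_0^2<\infty .
\end{equation}
On the other hand $M\ge0$ implies $\Lambda(\gamma)\ge w_{\min}\gamma^2-4e^2$, which is positive at large $\gamma$. So if $\Phi>\pi$, then for every momentum in the band
\begin{equation}
0<p^2<\Delta/\bar w
\end{equation}
there is a $\gamma>0$ with $\Lambda(\gamma)=0$. The corresponding eigenfunction gives a solution which grows as $\exp(\gamma t)$. This completes the proof of (\ref{criterion}).

\subsection{Nambu-Goldstone velocity and growth rate}

To identify the unstable mode, we solve (\ref{e1})--(\ref{e4}) at leading order in small frequency and momentum. The terms containing $w$ drop out, and $D$ is independent of $s$. Let $\Pi=\int\varphi\,ds$ be the Nambu-Goldstone field, and define
\begin{equation}
d\tilde s=\frac{ds}{n^2},\qquad \tilde\ell=\int d\tilde s=\int\frac{d\xi}{nv}.
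\end{equation}
By (\ref{e2}), $h=D+2b\eta$ obeys $d^2h/d\tilde s^2=4b^2h$, and it equals $D$ at both ends. By (\ref{e3}) and (\ref{e4}), $\varphi''=-4e^2\varphi$, and $\varphi=-\dot D/p^2$ at both ends. Integrating the two solutions over the brane, we get
\begin{equation}
\dot\Pi=\int h\,d\tilde s=\frac{\tanh b\tilde\ell}{b}\,D,\qquad
\Pi=-\frac{\tan e\ell}{e}\,\frac{\dot D}{p^2}.
\label{two}
\end{equation}
The dependence on $p_1$ is fixed by boost invariance along $x^1$. The dispersion relation is
\begin{equation}
\omega^2=p_1^2+c_\perp^2p^2,\qquad c_\perp^2=\frac{e\cot e\ell}{Z},\qquad Z=b\coth b\tilde\ell .
\label{velocity}
\end{equation}
At $e=0$, the factor $Z$ is the magnetic renormalization of the decay constant known from \cite{TS,BLL2}; see also \cite{AENS}. The electric factor changes sign at $\Phi=\pi$. The anomaly mixes the Nambu-Goldstone boson with the vector mesons, and the level repulsion drives its squared transverse velocity through zero.

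Near the threshold we can apply first order perturbation theory to (\ref{O}). The first relation in (\ref{two}) says that $M\varphi=Z\int\varphi\,ds$ at $p=\gamma=0$, so $\langle\psi_0,M\psi_0\rangle=8\ell Z/\pi^2$. Hence $\Lambda=-\Delta+\bar wp^2+(8Z/\ell)\gamma^2/p^2$, up to terms of second order in $\Delta$, $p^2$ and $\gamma^2/p^2$. Setting $\Lambda=0$, we find
\begin{equation}
\gamma^2\simeq\frac{\ell}{8Z}\,p^2(\Delta-\bar wp^2),\qquad
\gamma_{\max}=\sqrt{\frac{\ell}{32Z\bar w}}\;\Delta+O(\Delta^2).
\label{rate}
\end{equation}
The fastest mode is modulated perpendicular to the electric field, with $p^2\simeq\Delta/2\bar w$. Its growth rate is linear in the distance from the threshold.

\subsection{Homogeneous modes}

There are further instabilities which do not involve the Nambu-Goldstone boson. Keep only $a_2+ia_3=\exp(-ies)V(t,s)$, which decouples from the other components by rotational symmetry. Then (\ref{S2}) becomes
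\begin{equation}
S_2=\frac\N2\int d^4x\,ds\left[w|\dot V|^2-|V'|^2+e^2|V|^2\right].
\label{homog}
\end{equation}
The Dirichlet eigenvalues of $-\partial_s^2-e^2$ are $(\pi j/\ell)^2-e^2$ with $j=1,2,\dots$. So there is one complex growing mode for each $j$ with
\begin{equation}
\Phi>2\pi j .
\label{tower}
\end{equation}
Infinitely many of them appear as $e\to v_0$. They have $a_s=0$, so they persist if any potential for the Nambu-Goldstone field is added.

\section{Instability in the D4-D8 brane system}

We now apply (\ref{criterion}) to the Sakai-Sugimoto model. The usual D4-brane background has $\tau=0$, so by (\ref{tadpole}) it admits a constant field only if $\vec E\cdot\vec B=0$. To treat general fields we need the background with a gluonic topological charge density.

\subsection{Review of the model}

We use the type IIA solution of \cite{BP,DLR}, as given in eqs.~(2.3)--(2.7) of \cite{BCS}. It has a parameter $\Theta=\lambda\theta_{\rm eff}/4\pi^2N_c$. With a massless flavor, $\theta_{\rm eff}$ is the sum of the $\theta$ angle and the Wilson line on the D8-brane \cite{SS,BBBCM}. It is therefore a dynamical variable, the $\eta'$ condensate.

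We measure lengths in units of $1/\MK$ and field strengths in units of $\sigma$, the string tension (\ref{old}) at $\Theta=0$. With $g_0=2\pi\alpha'\sigma$, the solution is
\begin{gather}
ds^2_{10}=\frac{g_0}{\MK^2}\left[v\,dx_\mu dx^\mu+\rho^2d\xi^2+\frac{u^3\tanh^2\xi}{v}(dx^4)^2+\frac94\rho^2d\Omega_4^2\right],
\label{metric}\\
\exp\phi=g_sg_0^{1/2}\rho^3,\qquad
C_1=\frac{\Theta}{g_s\MK}\Big(1-\frac{v_0^2}{v^2}\Big)dx^4 ,
\end{gather}
with $N_c$ units of four-form flux on $S^4$. Here $x^4\sim x^4+2\pi$ and
\begin{equation}
u=\frac{\cosh^{2/3}\xi}{1+\Theta^2},\quad
v=v_0\sqrt{1+(1+\Theta^2)\sinh^2\xi},\quad
v_0=\frac1{(1+\Theta^2)^2},\quad \rho^2=\frac vu .
\label{uv}
\end{equation}
The variable $u$ is the usual radial coordinate in units of $\frac29\lambda\MK\alpha'$, and $g_s=\lambda/(2\pi N_c\MK\sqrt{\alpha'})$. At $\Theta=0$ this is the background used in \cite{HOS}.

The antipodal D8-brane passes through the tip $\xi=0$, and we cover it by $-\infty<\xi<\infty$. With $T_8=(2\pi)^{-8}\alpha'^{-9/2}$, its DBI action takes the form in (\ref{action}), where
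\begin{equation}
\N=\frac{8\pi^2}{3}\,\frac{81}{16}\,\frac{T_8\,g_0^4}{g_s\MK^9}=\frac{N_c\lambda^3}{3^9\pi^5}.
\end{equation}
In physical units the Chern-Simons term is $(N_c/24\pi^2)\int A\wedge F\wedge F$ \cite{SS}. In our units its coefficient is
\begin{equation}
\frac{N_c}{24\pi^2}\Big(\frac{\sigma}{\MK^2}\Big)^3=\frac\N3,
\end{equation}
as in (\ref{action}). Near either end of the brane $w\sim v^{4/3}$, and the $s$-distance to the end is of order $1/v$. So (\ref{assume}) holds.

\subsection{Stationary state in a constant electromagnetic field}

The D8-brane also couples to the dual of $dC_1$ through $2\pi\alpha'T_8\int A\wedge{*dC_1}$. From (\ref{metric})--(\ref{uv}) we obtain
\begin{align}
dC_1&=\frac{2\Theta\sinh\xi\cosh\xi}{g_s\MK(1+\Theta^2)^7v^4}\,d\xi\wedge dx^4,\\
*dC_1&=\pm\frac{81}{16}\,\frac{g_0^3}{g_s\MK^7}\,\frac{2\Theta}{(1+\Theta^2)^4}\,d^4x\wedge{\rm vol}(S^4).
\end{align}
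The coefficient in the second line is independent of $\xi$, and its sign can be absorbed in the sign of $\Theta$. In our units $2\pi\alpha'A$ becomes $(g_0/\MK^2)A$. The coupling is therefore the last term of (\ref{action}) with $\tau=\Theta/(1+\Theta^2)^4$. The constant field is a solution precisely when
\begin{equation}
eb=\frac{|\vec E\cdot\vec B|}{\sigma^2}=\frac{\Theta}{(1+\Theta^2)^4}.
\label{balance}
\end{equation}
Thus $\Theta$, which was a free parameter in \cite{CLL}, is fixed by the external field.

We can check (\ref{balance}) in the gauge theory. The vacuum energy density is \cite{BCS}
\begin{equation}
U=-\frac{2N_c^2\lambda\MK^4}{3^7\pi^2(1+\Theta^2)^3},\qquad\text{so}\qquad
\frac{\partial U}{\partial\theta_{\rm eff}}=\frac{N_c\sigma^2}{4\pi^2}\,\frac{\Theta}{(1+\Theta^2)^4}.
\end{equation}
The derivative is the topological charge density. By the axial Ward identity, the axial charge is constant when this density cancels $N_c\vec E\cdot\vec B/4\pi^2$. This reproduces (\ref{balance}), including its coefficient.

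The right hand side of (\ref{balance}) is largest at $\Theta=1/\sqrt7$. A constant field state therefore exists in this family of backgrounds only if
\begin{equation}
|\vec E\cdot\vec B|\le\frac{343\sqrt7}{4096}\,\sigma^2\simeq0.2216\,\sigma^2 .
\label{fold}
\end{equation}
We take the root $0\le\Theta\le1/\sqrt7$, which is connected to the vacuum. The fluctuation of $\Theta$ gives the $\eta'$ a squared mass proportional to $\partial^2U/\partial\theta_{\rm eff}^2$. This is non-negative on our branch. It is of order $1/N_c$ and vanishes in the probe limit.

It remains to check the scalar which describes the position of the brane. It is odd under $x^4\to-x^4$, and the two Wess-Zumino terms in (\ref{action}) do not depend on it. So it does not mix with the gauge field at quadratic order. Its $x^\mu$-derivatives are contracted with $G^{\mu\nu}$ and carry positive energy. The rest of its energy is the second variation of the static DBI energy. The latter is the length of the embedding curve in the metric
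\begin{equation}
dl^2+r^2(dx^4)^2,\qquad dl=\rho^2\sqrt{XY}\,d\xi,\qquad r=\sqrt{XY}\,u\tanh\xi ,
\label{optical}
\end{equation}
where $l=0$ at the tip. For $\xi>0$ we have $\partial_\xi\log\sqrt{XY}\ge\partial_\xi\log v\ge\tanh\xi$. Hence
\begin{equation}
\frac{dr}{dl}\ge\frac{1+\frac53\sinh^2\xi}{(v/v_0)\cosh^{2/3}\xi}
\ge\frac{1+\frac53\sinh^2\xi}{\left[1+(1+\Theta^2)\sinh^2\xi\right]^{5/6}}\ge1
\qquad(\Theta\le1).
\end{equation}
Thus $r\ge l$. Every curve is at least as long in (\ref{optical}) as in the flat metric $dl^2+l^2(dx^4)^2$, with equality for a straight line through the origin. The antipodal embedding is this line, so it minimizes the length. The scalar energy is non-negative, and stability is decided by $\Phi$ alone.

\subsection{Critical electric field}

Let $\varepsilon=e/v_0$ and $\beta=b/v_0$. Then (\ref{balance}) becomes $\Theta=\varepsilon\beta$. In terms of $x=v_0/v$, we have $|d\xi|=dx/[x\sqrt{(1-x^2)(1+\Theta^2x^2)}]$ on each half of the brane, and
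\begin{equation}
\Phi=4\int_0^1\frac{dx}{\sqrt{(1-x^2)(1-\varepsilon^2x^2)}}\sqrt{\frac{\varepsilon^2+\Theta^2x^2}{1+\Theta^2x^2}}\,.
\label{Phiint}
\end{equation}
This integral is hyperelliptic, but the relation $\Theta=\varepsilon\beta$ puts it in the class which Jacobi reduced to elliptic integrals \cite{Jacobi}. To see this, define $Q(x)=(1-\varepsilon^2x^2)(1+\beta^2x^2)$ and combine the two lengths of section 2:
\begin{equation}
b\tilde\ell+ie\ell=2(\beta+i\varepsilon)\int_0^1\frac{(1+i\Theta x^2)\,dx}{\sqrt{Q\,(1-x^2)(1+\Theta^2x^2)}} .
\end{equation}
Put $t=x\sqrt{Q(1)/Q(x)}$ and $k=(\beta+i\varepsilon)/\sqrt{Q(1)}$. Then
\begin{equation}
1-t^2=\frac{(1-x^2)(1+\Theta^2x^2)}{Q},\quad
1-k^2t^2=\frac{(1-i\Theta x^2)^2}{Q},\quad
\frac{dt}{dx}=\frac{\sqrt{Q(1)}\,(1+\Theta^2x^4)}{Q^{3/2}},
\end{equation}
and therefore $b\tilde\ell+ie\ell=2k\KK(k)$. This gives the velocity (\ref{velocity}) in closed form. The stability condition $\Phi<\pi$ becomes
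\begin{equation}
{\rm Im}\,\big[k\KK(k)\big]<\frac\pi4,\qquad
k=\frac{\beta+i\varepsilon}{\sqrt{(1-\varepsilon^2)(1+\beta^2)}},\qquad
(e,b)=\frac{(\varepsilon,\beta)}{(1+\varepsilon^2\beta^2)^2},
\label{closedcrit}
\end{equation}
with $\varepsilon\beta\le1/\sqrt7$. This is our main result.

Let us express it in the laboratory frame, taking $B_\parallel\ge0$. The invariant field $\cE=\sigma e$ is determined by
\begin{equation}
E^2=\cE^2\,\frac{\cE^2+\vec B^2}{\cE^2+B_\parallel^2}
=\cE^2+\frac{\cE^2B_\perp^2}{\cE^2+B_\parallel^2}.
\label{lab}
\end{equation}
So $\cE$, where it is nonzero, increases with $E$, decreases with $B_\perp$, and does not decrease with $B_\parallel$. By (\ref{balance}), $\Theta$ increases with $EB_\parallel$. The integral (\ref{Phiint}) increases with both $\Theta$ and $\varepsilon=e(1+\Theta^2)^2$, since $\varepsilon<1$. It follows that for each $\vec B$ the stable fields form an interval $E<E_*(\vec B)$. The interval ends when $\Phi=\pi$ or when (\ref{fold}) is saturated, whichever comes first.\footnote{The other root of (\ref{balance}) has larger $\Theta$ and $\varepsilon$, and hence larger $\Phi$ whenever its DBI action is real. It cannot extend the stable region.} It also follows that $E_*$ strictly decreases with $B_\parallel$ and does not decrease with $B_\perp$.

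For $B_\parallel=0$ we have $\Theta=0$. If $E<B$, then $e=0$ and the state is stable. If $E>B$, then $\Phi=4e\KK(e)$ with $\sigma e=\sqrt{E^2-B^2}$, which gives (\ref{main}).\footnote{The numerical values follow from $\KK(k)=\pi/[2\,{\rm AGM}(1,\sqrt{1-k^2})]$, where AGM is the arithmetic-geometric mean. For example, $\varepsilon_*$ solves $2\varepsilon={\rm AGM}(1,\sqrt{1-\varepsilon^2})$. At $\varepsilon=0.47018$ the square root is $0.88257$, and two steps of the mean give $0.94037$.}

For general fields, (\ref{Phiint}) gives $\Phi\ge4\varepsilon\KK(\varepsilon)\ge4e\KK(e)$. Stability thus requires $\cE<\sigma_*\equiv\varepsilon_*\sigma$, and (\ref{lab}) implies
\begin{equation}
E_*\le\sigma_*\sqrt{\frac{\sigma_*^2+\vec B^2}{\sigma_*^2+B_\parallel^2}}<E_{\rm DBI}
\qquad\text{for every }\vec B .
\end{equation}

For parallel fields we can say which of the two limits is met first. On the line $\Theta=1/\sqrt7$, the integral (\ref{Phiint}) increases with $\varepsilon$ from $4\arctan\Theta<\pi$ to infinity. It crosses $\pi$ once, at $\varepsilon\simeq0.418$, that is, at $(e,b)\simeq(0.320,0.693)$. As $B$ grows from $0$ to $0.693\,\sigma$, the critical field is set by (\ref{closedcrit}) and falls from $0.470\,\sigma$ to $0.320\,\sigma$. For larger $B$ the stationary branch ends before the growing mode appears, and
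\begin{equation}
E_*=\frac{343\sqrt7}{4096}\,\frac{\sigma^2}{B}.
\end{equation}

Finally we follow the vacuum at $B=0$ up to the DBI limit. The modulated instability starts at $E=0.4702\,\sigma$. By (\ref{tower}), homogeneous instabilities start when $e\KK(e)=\pi j/2$, the first at $E\simeq0.7927\,\sigma$. So the vacuum is unstable below $\sigma$ even if the Nambu-Goldstone boson is given a mass. By (\ref{homog}), the largest homogeneous growth rate is
\begin{equation}
\gamma^2=\max_V\frac{e^2\|V\|^2-\|V'\|^2}{\langle V,wV\rangle},\qquad w=\cosh^{4/3}\xi\ge1 .
\end{equation}
This is at most $e^2$. As $e\to1$, every neighborhood of the tip becomes infinitely long in $s$. Trial functions supported there show that $\gamma\to1$. At the field where the decay rate of \cite{HOS} starts to rise from zero, fluctuations already grow at the rate $\MK$.

\section{Instability in the deformed D4-D8 brane system}

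In this section the D8-brane ends at two non-antipodal points, separated by $L$ in $x^4$, and turns around at $u=u_0>1$ \cite{ASY}. We take $B_\parallel=0$ and $E>B$. Then $b=\Theta=0$, $v=u^{3/2}$ and $\sigma e=\sqrt{E^2-B^2}$.

\subsection{Embedding and fluctuations}

The embedding is a geodesic of (\ref{optical}), where now
\begin{equation}
r^2=u^2(u^3-e^2)(u^3-1).
\end{equation}
Let $r_0=r(u_0)$. Conservation of the momentum conjugate to $x^4$ shows that the length element along the brane is the radial one multiplied by $r/\sqrt{r^2-r_0^2}$. The coordinate $\xi$ of section 2 and the separation are then given by
\begin{equation}
d\xi=\frac32\,\frac{u^{1/2}du}{\sqrt{u^3-1}}\,\frac r{\sqrt{r^2-r_0^2}},\qquad
L=3\int_{u_0}^\infty\frac{u^{3/2}du}{u^3-1}\,\frac{r_0}{\sqrt{r^2-r_0^2}}.
\label{L}
\end{equation}
This is the embedding found in \cite{BLL}. Note that $u_0$ depends on the electric field at fixed $L$.

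A normal displacement $\zeta$ of the brane changes the induced metric at first order by a diagonal matrix proportional to $\zeta$. Since only $\vartheta^{01}$ is nonzero, the only mixing with the gauge field is a term proportional to $\zeta f_{01}$. At $b=0$, the growing mode (\ref{ansatz}) has $\eta=0$ and thus $f_{01}=0$. It remains a solution, with $\zeta=0$. Hence $\Phi>\pi$ implies instability.

Conversely, in the gauge $a_0=0$ the mixing term is linear in a time derivative and drops out of the energy. The argument of section 2.2 then gives stability for $\Phi<\pi$, provided the second variation of the length of the embedding is positive. This last condition does not involve the anomaly.

\subsection{Critical electric field}

Define $\varepsilon=e/u_0^{3/2}$ and $q=u_0^{-3}$. The critical field given in \cite{HOS} for this model corresponds to $\varepsilon=1$. Substituting (\ref{L}) in (\ref{criterion}), with $u=u_0y$, we obtain
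\begin{equation}
\Phi(\varepsilon,q)=6\varepsilon\int_1^\infty\frac{y^{3/2}\,dy}{\sqrt{y^2(y^3-\varepsilon^2)(y^3-q)-(1-\varepsilon^2)(1-q)}} .
\end{equation}
The $q$-derivative of the expression under the root is $-[y^2(y^3-\varepsilon^2)-(1-\varepsilon^2)]$, which is negative for $y>1$. The same holds with $q$ and $\varepsilon^2$ interchanged. So $\Phi$ increases with both variables, and
\begin{equation}
6\varepsilon\int_1^\infty\frac{y^{3/2}dy}{\sqrt{y^8-1}}
=\tfrac34\,{\rm B}\big(\tfrac3{16},\tfrac12\big)\,\varepsilon
<\Phi(\varepsilon,q)\le\Phi(\varepsilon,1)=4\varepsilon\KK(\varepsilon),
\end{equation}
where ${\rm B}$ is the Euler beta function. For each $q$ there is therefore a unique threshold $\varepsilon_*(q)$. It decreases with $q$, and
\begin{equation}
E_*=\sqrt{\varepsilon_*(q)^2\,u_0^3\,\sigma^2+\vec B^2},\qquad
0.470<\varepsilon_*(q)<\frac{4\pi}{3\,{\rm B}(\frac3{16},\frac12)}\simeq0.634 .
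\end{equation}
Together with (\ref{L}), this gives the critical line in the $(L,E)$ plane, parametrized by $q$. No stable embedding comes close to its DBI limit.

For $q>0.402$ the critical line has $e<1$. It then lies below the first order transition proposed in \cite{BLL}, which requires $e\ge1$. For smaller $q$ we have not determined which of the two occurs first.

\section{Summary}

We have determined when a constant electromagnetic field makes the confining vacuum of holographic QCD linearly unstable. The threshold is set by the chiral anomaly and is reached while the DBI action is real. In the Sakai-Sugimoto model it is given by (\ref{closedcrit}) together with (\ref{fold}). It equals $0.4702\,\sigma$ at $B=0$ and lies below (\ref{old}) for every magnetic field. It was observed numerically in \cite{HOS} that a parallel magnetic field enhances the decay and a perpendicular one suppresses it. We have shown that the threshold itself has the corresponding monotonic behavior.

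Our results hold at leading order in $1/N_c$ and $1/\lambda$. For $\vec E\cdot\vec B\ne0$ they concern stationary states in the backgrounds (\ref{metric}), and they do not describe a field which is switched on suddenly. We have not included tunneling, which is exponentially slow at large $N_c$. With several flavors of different charges, there are also charged pions to consider.

The end point of the instability remains open. Even below $E_*$, the constant field state is only metastable. For a static $W(\xi)=a_2+ia_3$, the exact energy density obtained from (\ref{action}) is
\begin{equation}
\N\int d\xi\left[\rho^2\sqrt X\sqrt{Y+\frac v{\rho^2}|\partial_\xi W|^2}+e\,{\rm Im}\,(W^*\partial_\xi W)\right].
\end{equation}
Take $W$ of compact support, tracing a loop in the complex plane, and increase its size. The first term grows at most linearly. For one orientation of the loop, the second term decreases quadratically. So within (\ref{action}) the energy is unbounded below for any $e>0$.

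The second term is the energy of an electric polarization, and the time derivative of this polarization is the topological current $F\wedge F$ on the brane. In \cite{HOS} it was asked how a current can flow in the confining geometry, given that baryon vertices are heavy. Our analysis suggests that a smooth meson field of growing helicity carries it. Establishing this would require the nonlinear time evolution.

\end{document}
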